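\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{{\mathbb{S}^{d-1}}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\title[From reflections of ellipsoids to self-attention equilibria]{From reflections of ellipsoids to the shape of equilibria for anisotropic self-attention energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a positive definite matrix $D$, the interaction energy on the sphere with kernel $e^{x\cdot Dy}$ has a unique minimizer, with a smooth positive density. Kachaiev, Burger, Kabri, Korolev and Roith conjectured that this density is smallest at the leading eigenvectors of $D$. We prove the conjecture in every dimension, by showing that each step of the power iteration lowers the density. We also find all its critical points and all its local extrema. The proof rests on a reflection property of ellipsoids along their principal directions. The same property locates the largest boundary gradient of positive solutions of semilinear Dirichlet problems on ellipsoids.
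\end{abstract}

\maketitle

\hspace{0.83cm}{\footnotesize Keywords: Equilibrium measure, self-attention, ellipsoid, moving planes, lines of curvature}

\section{Introduction}

Large systems of mutually repelling particles on a compact space tend to spread out, and the profile they form records the anisotropy of their interaction. Such systems have recently appeared in the theory of transformers, where the particles are tokens, the interaction is self-attention, and layer normalization confines the motion to the unit sphere $\Sd\subset\R^d$, see \cite{SABP,GLPR,BKKRW} and the references therein. In the repulsive mean-field model of \cite{GLPR,BKKRW}, the distribution $\rho$ of the tokens evolves by
\begin{equation}\label{eq}
\partial_t\rho=\nabla_{\Sd}\cdot\big(\rho\,\nabla_{\Sd}\log V[\rho]\big),\qquad V[\rho](x)=\int_\Sd e^{x\cdot Dy}\rd\rho(y),
\end{equation}
where $D$ is a symmetric $d\times d$ matrix and $d\ge2$. This is a gradient flow, for a weighted transport distance, of the \emph{interaction energy}
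\begin{equation}\label{energy}
E[\rho]=\frac12\int_\Sd\int_\Sd e^{x\cdot Dy}\rd\rho(y)\rd\rho(x).
\end{equation}
We are interested in the shape of the minimizers of $E$ over the set $\PP(\Sd)$ of Borel probability measures.

Burger, Kabri, Korolev, Roith and Weigand \cite{BKKRW} found the minimizers when $D$ is not positive definite: they are concentrated on the eigenspace of the smallest eigenvalue. For positive definite $D$ they showed that $E$ is strictly convex, so that there is a unique minimizer $\rho_D$. It is the uniform measure if $D$ is a multiple of the identity. They carried out an asymptotic analysis near this case, and conjectured that $\rho_D$ always has full support.

That conjecture was proved by Kachaiev, Burger, Kabri, Korolev and Roith \cite{KBKKR}. They identified $\rho_D$ with the exit law of a killed Brownian motion started at the center of the ellipsoid
\begin{equation}\label{Omega}
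\Omega=\{Dy:\ |y|<1\},
\end{equation}
conditioned on survival and mapped back to the sphere. It follows that $\rho_D$ has a smooth positive density $w_D$. The representation does not give $w_D$ in closed form, but it suggests that the far ends of $\Omega$ are the hardest to reach. Accordingly, the following was stated as a conjecture in \cite{KBKKR}: \emph{the minimum of $w_D$ is attained at every unit eigenvector for the largest eigenvalue of $D$.} To our knowledge it has remained open.

We prove this conjecture for all $d\ge2$ and all positive definite $D$. Our main result, Theorem \ref{thm_main}, shows that
\begin{equation}\label{power}
w_D\Big(\frac{Dx}{|Dx|}\Big)<\frac{w_D(x)}{|Dx|\,|D^{-1}x|}<w_D(x)
\end{equation}
whenever $x\in\Sd$ is not an eigenvector of $D$. It also shows that the critical points of $w_D$ are exactly the unit eigenvectors. Those for the largest eigenvalue are the global minimum points, those for the smallest eigenvalue are the global maximum points, and there are no other local extrema. Multiple eigenvalues are allowed.

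Up to an explicit factor, $w_D$ is the boundary flux of a Green function of $\Omega$. The classical way to compare fluxes at nearby points is to reflect across a hyperplane containing the normal, and to apply the maximum principle and the corner lemma of Serrin \cite{Serrin,GNN}. Kawohl \cite{Kawohl} used reflections of this kind in Saint-Venant's problem, for symmetric planar domains with monotone curvature; see \cite{LWY} for recent planar monotonicity results under Robin conditions. The obstacle for $d\ge3$ is that, for a typical hyperplane containing the normal, neither piece of the ellipsoid reflects into the other. Our key observation, Lemma \ref{lem_reflect}, is that one piece does when the hyperplane is orthogonal to a direction of principal curvature. These directions span the tangent space, which turns out to be enough.

Section 2 introduces a notion of monotonicity along the lines of curvature, and shows that it determines the extrema of a function. Section 3 establishes this monotonicity for the flux of the Green function, see Theorem \ref{thm_green}, and Section 4 transfers it to $w_D$. Section 5 treats positive solutions of $-\Delta u=f(u)$ on $\Omega$ with zero boundary values: by Theorem \ref{thm_semi}, in any dimension their boundary gradient is largest exactly at the ends of the shortest axes. The convergence of solutions of \eqref{eq} to $\rho_D$ is not addressed here.


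\section{Preliminaries \& Monotonicity along lines of curvature}

From now on $D$ is symmetric and positive definite, with extreme eigenvalues $\lambda_{\min}\le\lambda_{\max}$. For an eigenvalue $\lambda$ we write
\begin{equation*}
S_\lambda=\{x\in\Sd:\ Dx=\lambda x\}.
\end{equation*}
We parametrize $\partial\Omega$ by $x\mapsto Dx$, $x\in\Sd$. The outer unit normal and the surface element at $Dx$ are
\begin{equation}\label{normal}
n(x)=\frac{D^{-1}x}{|D^{-1}x|},\qquad \det D\,|D^{-1}x|\rd S(x),
\end{equation}
where $\rd S$ is the surface measure of $\Sd$. If $u$ vanishes on $\partial\Omega$ and is $C^2$ up to the boundary near $\partial\Omega$, its \emph{flux} is the $C^1$ function on $\Sd$ given by
\begin{equation}\label{flux}
F[u](x)=-\nabla u(Dx)\cdot n(x).
\end{equation}

A unit vector $\tau\perp x$ is called a \emph{principal direction} at $x\in\Sd$ if
\begin{equation}\label{principal}
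D^2\tau=\mu\tau+\gamma x
\end{equation}
for some real $\mu,\gamma$. Necessarily $\mu=|D\tau|^2>0$ and $\gamma=\tau\cdot D^2x$. The principal directions are the unit eigenvectors of the compression of $D^2$ to $x^\perp$, so $x^\perp$ has an orthonormal basis of them. Applying $D^{-1}$ to \eqref{principal} shows that $D^{-2}(D\tau)-\mu^{-1}D\tau$ is parallel to $n(x)$. Thus $D\tau$ is a direction of principal curvature of $\partial\Omega$ at $Dx$, which explains the terminology.

\begin{definition}\label{def_clm}
An even function $F\in C^1(\Sd)$ is \emph{curvature-line monotone} (CLM) if
\begin{equation*}
\sgn\partial_\tau F(x)=-\sgn(\tau\cdot D^2x)
\end{equation*}
for every $x\in\Sd$ and every principal direction $\tau$ at $x$, where $\sgn0=0$.
\end{definition}

For distinct eigenvalues this expresses monotonicity in each of Jacobi's ellipsoidal coordinates, but we will not need the coordinates. A product of positive CLM functions is CLM. The next result collects the consequences of the definition.

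\begin{proposition}\label{prop_clm}
Let $F$ be CLM. Then the following hold.
\begin{itemize}
\item[1.] The critical points of $F$ are exactly the unit eigenvectors of $D$.
\item[2.] Let $B=\log D$ or $B=D$. If $x\in\Sd$ is not an eigenvector of $D$, then $t\mapsto F(e^{tB}x/|e^{tB}x|)$ is strictly decreasing on $\R$. In particular $F(Dx/|Dx|)<F(x)$.
\item[3.] $F$ is constant on each $S_\lambda$, and its value there is strictly decreasing in the eigenvalue $\lambda$.
\item[4.] The local minimum points of $F$ form the set $S_{\lambda_{\max}}$, and the local maximum points form the set $S_{\lambda_{\min}}$. All of them are global.
\end{itemize}
\end{proposition}

We first compute the signs of the quantities involved.

\begin{lemma}\label{lem_sign}
Let $\tau$ be a principal direction at $x$, with $\mu,\gamma$ as in \eqref{principal}. Then both $\tau\cdot(\log D)x$ and $\tau\cdot Dx$ have the sign of $\gamma$. Moreover, the function $x\mapsto|D^{-1}x|$ is CLM.
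\end{lemma}

\begin{proof}
Let $t\ge0$. Take the inner product of $(D^2+t)\tau=(\mu+t)\tau+\gamma x$ with $(D^2+t)^{-1}x$. Since $\tau\cdot x=0$, we get
\begin{equation}\label{resolvent}
\tau\cdot(D^2+t)^{-1}x=-\gamma\,q(t),\qquad q(t):=\frac{x\cdot(D^2+t)^{-1}x}{\mu+t}>0.
\end{equation}
Inserting this into the standard formulas
\begin{equation*}
\log D=\frac12\int_0^\infty\Big(\frac1{1+t}-(D^2+t)^{-1}\Big)\rd t,\qquad
D=\frac1\pi\int_0^\infty\Big(1-t(D^2+t)^{-1}\Big)\frac{\rd t}{\sqrt t}
\end{equation*}
gives
\begin{equation*}
\tau\cdot(\log D)x=\frac\gamma2\int_0^\infty q(t)\rd t,\qquad \tau\cdot Dx=\frac\gamma\pi\int_0^\infty\sqrt t\,q(t)\rd t .
\end{equation*}
The last claim is the case $t=0$ of \eqref{resolvent}, because $\partial_\tau|D^{-1}x|^2=2\tau\cdot D^{-2}x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_clm}]
Fix $x$ and an orthonormal basis $\tau_1,\dots,\tau_{d-1}$ of principal directions at $x$, and put $\gamma_k=\tau_k\cdot D^2x$. The point $x$ is critical if and only if all $\gamma_k$ vanish. This means that $x$ is an eigenvector of $D^2$, or equivalently of $D$, and item 1 follows.

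If $x$ is not an eigenvector, then Lemma \ref{lem_sign} gives
\begin{equation}\label{lyap}
\nabla_{\Sd}F(x)\cdot Bx=\sum_{k=1}^{d-1}\partial_{\tau_k}F(x)\,(\tau_k\cdot Bx)<0 .
\end{equation}
The curve $x(t)=e^{tB}x/|e^{tB}x|$ contains no eigenvector, and its velocity is the tangential part of $Bx(t)$. Applying \eqref{lyap} at $x(t)$ proves item 2.

Each $S_\lambda$ is either a pair of antipodal points or a connected sphere of critical points. As $F$ is even, it is constant on $S_\lambda$ in both cases. Suppose again that $x$ is not an eigenvector. Let $\lambda^-<\lambda^+$ be the smallest and the largest eigenvalues whose eigenspaces are not orthogonal to $x$. As $t\to\pm\infty$, the curve $x(t)$ converges to a point of $S_{\lambda^\pm}$. Hence item 2 yields
\begin{equation}\label{sandwich}
F|_{S_{\lambda^+}}<F(x)<F|_{S_{\lambda^-}} .
\end{equation}
Any two distinct eigenvalues occur as $\lambda^\pm$ for some $x$, which proves item 3.

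By item 3 and \eqref{sandwich}, the global minimum points form $S_{\lambda_{\max}}$ and the global maximum points form $S_{\lambda_{\min}}$. A local minimum point $e$ belongs to some $S_\lambda$ by item 1. If $\lambda<\lambda_{\max}$, pick $e'\in S_{\lambda_{\max}}$. Then \eqref{sandwich} gives $F(e\cos\theta+e'\sin\theta)<F(e)$ for all $0<\theta<\pi/2$, a contradiction. Local maximum points are treated in the same way, with $e'\in S_{\lambda_{\min}}$.
\end{proof}


\section{Reflections of ellipsoids and the flux of the Green function}

For $m\ge0$, let $G_m$ be the Dirichlet Green function of $\Omega$ with pole at the center:
\begin{equation*}
-\Delta G_m+mG_m=\delta_0\quad\text{in }\Omega,\qquad G_m=0\quad\text{on }\partial\Omega .
\end{equation*}
We use the following standard consequences of elliptic regularity and the maximum principle \cite{GT}. The function $G_m$ is smooth on $\overline\Omega\setminus\{0\}$ and positive in $\Omega\setminus\{0\}$, and it tends to $+\infty$ at $0$. Its flux is positive by Hopf's lemma. By uniqueness, $G_m$ is invariant under every orthogonal map commuting with $D$.

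\begin{theorem}\label{thm_green}
For every $m\ge0$, the flux $F[G_m]$ is CLM.
\end{theorem}

For $m=0$ this describes the density of the harmonic measure of an ellipsoid, seen from its center. The case needed for the energy \eqref{energy} is $m=1$.

The proof uses two lemmas, for which we fix some notation. Let $\tau$ be a principal direction at $x$ with $\gamma>0$ in \eqref{principal}, and set
\begin{equation}\label{Pvc}
P=Dx,\qquad v=\frac{D\tau}{\sqrt\mu},\qquad c=P\cdot v=\frac{\gamma}{\sqrt\mu}>0 .
\end{equation}
Then $|v|=1$ and $v\cdot n(x)=0$. For $t\ge c$ define the hyperplane, the cap and the reflection
\begin{equation*}
\Pi_t=\{z:\ z\cdot v=t\},\qquad \Sigma_t=\{z\in\Omega:\ z\cdot v>t\},\qquad R_tz=z-2(z\cdot v-t)v .
\end{equation*}
The hyperplane $\Pi_c$ contains the normal line of $\partial\Omega$ at $P$. Thus it meets $\Omega$, and $\Sigma_c$ is a nonempty convex open set. Since $c>0$, the center does not belong to $\overline{\Sigma_c}$.

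\begin{lemma}\label{lem_reflect}
Let $t\ge c$. If $z\in\overline\Omega$ and $z\cdot v>t$, then $R_tz\in\Omega$.
\end{lemma}

\begin{proof}
Write $z=Dy$ with $|y|\le1$, and let $k=(z\cdot v-t)/\sqrt\mu>0$. By \eqref{principal} and \eqref{Pvc},
\begin{equation*}
z\cdot v=\frac{y\cdot D^2\tau}{\sqrt\mu}=\sqrt\mu\;y\cdot\tau+c\,x\cdot y,\qquad\text{so that}\qquad y\cdot\tau-k=\frac{t-c\,x\cdot y}{\sqrt\mu}.
\end{equation*}
Since $D^{-1}R_tz=y-2k\tau$, it follows that
\begin{equation}\label{key}
|D^{-1}R_tz|^2=|y|^2-4k(y\cdot\tau-k)=|y|^2-\frac4\mu\,(z\cdot v-t)\,(t-c\,x\cdot y).
\end{equation}
We have $y\ne x$, because $P\cdot v=c\le t<z\cdot v$. Hence $x\cdot y<1$ and $t-c\,x\cdot y>0$. Now \eqref{key} gives $|D^{-1}R_tz|<1$.
\end{proof}

\begin{remark}
The restriction to principal directions is necessary. For a general unit vector $\tau\perp x$ we have $D^2\tau=\mu\tau+\gamma x+\eta$ with $\eta\perp x,\tau$, and the last factor in \eqref{key} becomes $t-c\,x\cdot y-\eta\cdot y/\sqrt\mu$. Take $t=c$ and suppose $\eta\neq0$. As functions of $y\in\Sd$, the two factors then vanish at $y=x$ with linearly independent gradients. So on each side of $\Pi_c$ there are points of $\partial\Omega$ whose reflections lie outside $\overline\Omega$.
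\end{remark}

The second lemma turns a comparison with the reflected function into a derivative of the flux.

\begin{lemma}\label{lem_deriv}
Let $U$ be an open ball centered at $P$, and let $u\in C^2(\overline\Omega\cap U)$ vanish on $\partial\Omega\cap U$. Assume that $\phi=u\circ R_c-u$ satisfies
\begin{equation*}
\phi>0,\qquad \Delta\phi\le M\phi\qquad\text{in }\Sigma_c\cap U
\end{equation*}
for some $M\ge0$. Then $\partial_\tau F[u](x)<0$.
\end{lemma}

\begin{proof}
Write $n=n(x)$. For small $r>0$, the ball of radius $r$ centered at $P-rn\in\Pi_c$ lies in $\Omega$, and its closure lies in $U$. Apply the corner lemma (Lemma \ref{lem_corner} in the appendix) to $\phi$ on the half of this ball contained in $\Sigma_c$. It gives $\kappa>0$ with
\begin{equation*}
-2\,\partial_vu(P-sn)=\partial_v\phi(P-sn)\ge\kappa s,\qquad 0<s<r/2 .
\end{equation*}
Since $v$ is tangent to $\partial\Omega$ at $P$, we have $\partial_vu(P)=0$. Dividing by $s$ and letting $s\to0$, we obtain $v\cdot\nabla^2u(P)\,n\ge\kappa/2$. Now differentiate \eqref{flux}:
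\begin{equation*}
\partial_\tau F[u](x)=-\sqrt\mu\;v\cdot\nabla^2u(P)\,n-\nabla u(P)\cdot\partial_\tau n(x).
\end{equation*}
The first term is negative. The second vanishes, because $\nabla u(P)$ is parallel to $n$ and $|n|\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_green}]
The flux is even, since $G_m$ is. Let $\tau$ be a principal direction at $x$. Replacing $\tau$ by $-\tau$ if necessary, we may assume $\gamma\ge0$.

\medskip
{\bf Case 1}: $\gamma=0$. Then $\tau$ is an eigenvector of $D$, so the reflection across $\tau^\perp$ commutes with $D$ and leaves $F[G_m]$ invariant. It fixes $x$ and reverses $\tau$. Therefore $\partial_\tau F[G_m](x)=0$.

\medskip
{\bf Case 2}: $\gamma>0$. By Lemma \ref{lem_reflect}, $R_c$ maps $\overline{\Sigma_c}$ into $\overline\Omega$. Since $0\notin\overline{\Sigma_c}$, the function
\begin{equation*}
\phi=G_m\circ R_c-G_m
\end{equation*}
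is continuous from $\overline{\Sigma_c}$ to $(-\infty,+\infty]$. It can be infinite only at the point $z_0=R_c0$, and
\begin{equation*}
\Delta\phi=m\phi\qquad\text{in }\Sigma_c\setminus\{z_0\}.
\end{equation*}
On the flat part $\partial\Sigma_c\cap\Pi_c$ we have $\phi=0$. On the curved part $\partial\Sigma_c\setminus\Pi_c$ we have $\phi=G_m\circ R_c>0$, again by Lemma \ref{lem_reflect}.

Suppose that $\phi\le0$ somewhere in $\Sigma_c$. Then $\phi$ attains a non-positive minimum at a point of $\Sigma_c\setminus\{z_0\}$. This open set is connected because $d\ge2$, so $\phi$ is constant on it by the strong maximum principle. That is incompatible with its positivity on the curved part. Hence $\phi>0$ in $\Sigma_c$.

Finally, $P$ differs from $0$ and from $z_0$. So Lemma \ref{lem_deriv} applies in a small ball $U$ with $M=m$, and gives $\partial_\tau F[G_m](x)<0$.
\end{proof}


\section{From the flux of the Green function to the extrema of the equilibrium density}

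We can now state our main result. Item 4 contains the conjecture of \cite{KBKKR}. We normalize $w_D$ by $\rd\rho_D=w_D\rd S$; the statements are unchanged if $w_D$ is multiplied by a positive constant.

\begin{theorem}\label{thm_main}
Let $d\ge2$, let $D$ be symmetric and positive definite, and let $w_D$ be the density of the minimizer of \eqref{energy} over $\PP(\Sd)$. Then $w_D$ is CLM, and the following hold.
\begin{itemize}
\item[1.] The critical points of $w_D$ are exactly the unit eigenvectors of $D$.
\item[2.] If $x\in\Sd$ is not an eigenvector, then \eqref{power} holds, and $t\mapsto w_D(e^{tD}x/|e^{tD}x|)$ is strictly decreasing.
\item[3.] $w_D$ is constant on each $S_\lambda$. If $e\in S_\lambda$ and $e'\in S_{\lambda'}$ with $\lambda>\lambda'$, then $\lambda\,w_D(e)<\lambda'\,w_D(e')$.
\item[4.] $w_D$ attains its minimum exactly on $S_{\lambda_{\max}}$ and its maximum exactly on $S_{\lambda_{\min}}$. It has no other local minimum or local maximum points.
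\end{itemize}
\end{theorem}

The link with Section 3 is the following formula. It is the analytic form of the exit law representation of \cite{KBKKR}, and the uniqueness is due to \cite{BKKRW}. We include a short proof for completeness.

\begin{lemma}\label{lem_rep}
The energy \eqref{energy} has a unique minimizer over $\PP(\Sd)$. Its density is
\begin{equation}\label{rep}
w_D(x)=C_D\,|D^{-1}x|\,F[G_1](x),
\end{equation}
where $C_D>0$ is a normalizing constant.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{rep} is smooth and positive, so it defines a probability measure $\rho_*$ for a suitable $C_D$. For $x\in\Sd$, the function $\varphi(z)=e^{x\cdot z}$ solves $\Delta\varphi=\varphi$. Green's formula and \eqref{normal} give
\begin{equation*}
1=\varphi(0)=-\int_{\partial\Omega}\varphi\,\partial_nG_1=\det D\int_\Sd e^{x\cdot Dy}\,|D^{-1}y|\,F[G_1](y)\rd S(y).
\end{equation*}
Thus $V[\rho_*]$ is constant on $\Sd$.

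Let $\rho\in\PP(\Sd)$ and $\nu=\rho-\rho_*$. As $\nu$ has total mass zero, $\int V[\rho_*]\rd\nu=0$. Expanding the exponential, we find
\begin{equation*}
E[\rho]-E[\rho_*]=\frac12\int_\Sd\int_\Sd e^{x\cdot Dy}\rd\nu(y)\rd\nu(x)=\frac12\sum_{k=0}^\infty\frac1{k!}\Big|\int_\Sd(D^{1/2}x)^{\otimes k}\rd\nu(x)\Big|^2\ge0 .
\end{equation*}
Equality forces $\nu$ to annihilate all polynomials, and then $\nu=0$ by the Stone--Weierstrass theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $F=F[G_1]$. The functions $|D^{-1}x|$ and $F$ are positive, and they are CLM by Lemma \ref{lem_sign} and Theorem \ref{thm_green}. So $w_D$ is CLM by \eqref{rep}. Proposition \ref{prop_clm} then gives items 1 and 4, the monotonicity in $t$ in item 2, and the constancy in item 3.

For the remaining inequalities we apply Proposition \ref{prop_clm} to $F$ itself. Let $x$ not be an eigenvector, and put $x'=Dx/|Dx|$. Then $|D^{-1}x'|=1/|Dx|$, and
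\begin{equation*}
w_D(x')=\frac{C_DF(x')}{|Dx|}<\frac{C_DF(x)}{|Dx|}=\frac{w_D(x)}{|Dx|\,|D^{-1}x|}.
\end{equation*}
The vectors $Dx$ and $D^{-1}x$ are not parallel, so $|Dx|\,|D^{-1}x|>Dx\cdot D^{-1}x=1$. This proves \eqref{power}. If $e\in S_\lambda$, then $\lambda\,w_D(e)=C_DF(e)$, which is strictly decreasing in $\lambda$. This completes item 3.
\end{proof}

\begin{remark}
If $D$ is not a multiple of the identity, items 3 and 4 give
\begin{equation*}
\frac{\max w_D}{\min w_D}>\frac{\lambda_{\max}}{\lambda_{\min}}.
\end{equation*}
The right-hand side does not change when $D$ is replaced by $\beta D$ with $\beta>0$. The contrast of the equilibrium density therefore exceeds the condition number of $D$ at every inverse temperature $\beta$, however small.
\end{remark}


\section{Fail points of semilinear problems lie on the shortest axes}

In Saint-Venant's torsion problem, the boundary points where $|\nabla u|$ is largest are called \emph{fail points}, see \cite{Kawohl}. The torsion function of an ellipsoid is a quadratic polynomial, so its fail points are explicit. We show that their location does not depend on the right-hand side of the equation.

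\begin{theorem}\label{thm_semi}
Let $f:[0,\infty)\to\R$ be locally Lipschitz, and let $u\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{semi}
-\Delta u=f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega$ is the ellipsoid \eqref{Omega}. Then $x\mapsto|\nabla u(Dx)|$ is CLM. In particular, the restriction of $|\nabla u|$ to $\partial\Omega$ is largest exactly at the points nearest to the center, and smallest exactly at the points farthest from it.
\end{theorem}

A direct comparison on $\Sigma_c$ is no longer available, and we move the hyperplane $\Pi_t$ to the position $t=c$ instead. We recall two classical facts, see \cite{GNN} and \cite[Theorem 1.3 and Proposition 1.1]{BN}.
\begin{itemize}
\item[(a)] Every solution of \eqref{semi} is symmetric across each hyperplane of symmetry of $\Omega$.
\item[(b)] Given $M\ge0$, there is $\delta>0$ with the following property. Let $\omega\subset\Omega$ be open with $|\omega|<\delta$, and let $\phi\in C^2(\omega)\cap C(\overline\omega)$ solve $\Delta\phi+a\phi=0$ in $\omega$, where $a$ is measurable and $|a|\le M$. If $\phi\ge0$ on $\partial\omega$, then $\phi\ge0$ in $\omega$.
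\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm_semi}]
Since $u>0$ in $\Omega$, we have $F[u](x)=|\nabla u(Dx)|$. By (a), this function is even, and the principal directions with $\gamma=0$ are handled as in Case 1 of the proof of Theorem \ref{thm_green}. Assume $\gamma>0$, and use the notation of Section 3.

Let $T=\max_{z\in\overline\Omega}z\cdot v$, so that $T>c$. For $c\le t<T$, Lemma \ref{lem_reflect} allows us to define $\phi_t=u\circ R_t-u$ on $\overline{\Sigma_t}$. This function vanishes on the flat part of $\partial\Sigma_t$ and is positive on the curved part. It solves
\begin{equation*}
\Delta\phi_t+a_t\phi_t=0\quad\text{in }\Sigma_t,\qquad |a_t|\le M,
\end{equation*}
where $M$ is the Lipschitz constant of $f$ on $[0,\max u]$. If $\phi_t\ge0$, then $\Delta\phi_t\le M\phi_t$, and the strong maximum principle gives $\phi_t>0$ in $\Sigma_t$.

\medskip
{\bf STEP 1}: Starting the hyperplane. For $t$ close to $T$ we have $|\Sigma_t|<\delta$, so $\phi_t\ge0$ by (b). Hence
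\begin{equation*}
t_*=\inf\big\{t\in[c,T):\ \phi_s\ge0\text{ in }\Sigma_s\text{ for all }s\in[t,T)\big\}
\end{equation*}
is well defined. By continuity $\phi_{t_*}\ge0$, and therefore $\phi_{t_*}>0$ in $\Sigma_{t_*}$.

\medskip
{\bf STEP 2}: Reaching $t=c$. Suppose $t_*>c$. Choose a compact set $K\subset\Sigma_{t_*}$ with $|\Sigma_{t_*}\setminus K|<\delta/2$. For all $t<t_*$ close to $t_*$, we have $\phi_t>0$ on $K$ and $|\Sigma_t\setminus K|<\delta$. Applying (b) on $\Sigma_t\setminus K$ gives $\phi_t\ge0$ in $\Sigma_t$, which contradicts the definition of $t_*$.

\medskip
Thus $t_*=c$, so that $\phi_c>0$ and $\Delta\phi_c\le M\phi_c$ in $\Sigma_c$. Lemma \ref{lem_deriv} gives $\partial_\tau F[u](x)<0$, and $F[u]$ is CLM. The last assertion is item 4 of Proposition \ref{prop_clm}, since $|Dx|$ is smallest exactly on $S_{\lambda_{\min}}$ and largest exactly on $S_{\lambda_{\max}}$.
\end{proof}


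\appendix
\section{The corner lemma}

We prove the form of Serrin's corner lemma \cite{Serrin} that was used in Lemma \ref{lem_deriv}. The barrier is Serrin's; see also \cite[Lemma S]{GNN}.

\begin{lemma}\label{lem_corner}
Let $v,n$ be orthogonal unit vectors, $O\in\R^d$ and $r>0$. Put $P=O+rn$, $h(z)=(z-O)\cdot v$ and $B^+=\{|z-O|<r,\ h>0\}$. Assume that $\phi\in C^2(\overline{B^+})$ vanishes on $\{h=0\}$, and that $\phi>0$ and $\Delta\phi\le M\phi$ in $B^+$ for some $M\ge0$. Then there is $\kappa>0$ such that
\begin{equation*}
\partial_v\phi(P-sn)\ge\kappa s,\qquad 0<s<r/2 .
\end{equation*}
\end{lemma}

\begin{proof}
Write $\varrho=|z-O|$. By Hopf's lemma, $\partial_v\phi>0$ on $\{h=0,\ \varrho<r\}$. So $\phi/h$ extends to a continuous positive function on the closed half sphere $\{\varrho=r/2,\ h\ge0\}$, and $\phi\ge\epsilon h$ there for some $\epsilon>0$.

On the half annulus $A=\{r/2<\varrho<r,\ h>0\}$ consider
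\begin{equation*}
\psi=h\,\big(e^{-\alpha\varrho^2}-e^{-\alpha r^2}\big),
\end{equation*}
with $\alpha>0$ so large that $\alpha^2r^2-2\alpha(d+2)\ge M$. Then
\begin{equation*}
\Delta\psi=h\,e^{-\alpha\varrho^2}\big(4\alpha^2\varrho^2-2\alpha(d+2)\big)\ge M\psi\qquad\text{in }A .
\end{equation*}
We have $\psi\le h$ on the inner half sphere and $\psi=0$ on the rest of $\partial A$. The maximum principle for $\Delta-M$ gives $\phi\ge\epsilon\psi$ in $A$. Both functions vanish on $\{h=0\}$, so for $0<s<r/2$,
\begin{equation*}
\partial_v\phi(P-sn)\ge\epsilon\,\partial_v\psi(P-sn)=\epsilon\big(e^{-\alpha(r-s)^2}-e^{-\alpha r^2}\big)\ge\epsilon\,\alpha r\,e^{-\alpha r^2}s .\qedhere
\end{equation*}
\end{proof}


\end{document}
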